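\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\otop}{\mathcal{O}^{top}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Mbar}{\overline{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
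\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Picard group of topological modular forms via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hopkins and Mathew--Stojanoska that
$\pic(\TMF)\cong\Z/576$ and $\pic(\Tmf)\cong\Z\oplus\Z/24$. The $E_2$-page of
the descent spectral sequence of an invertible $\TMF$-module is free on one
generator, and the Leibniz rule shows that this generator becomes a permanent
cycle after multiplication by a power of the discriminant. The case of $\Tmf$
follows by gluing. Picard spectra and their spectral sequences are not used.
\end{abstract}

\maketitle

\section{Introduction}

The moduli stack $M$ of elliptic curves and its compactification $\Mbar$ carry
a sheaf $\otop$ of $\mathbf{E}_\infty$-rings, constructed by Goerss, Hopkins
and Miller \cite{DFHH}. Its global sections over these two stacks are the
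spectra $\TMF$ and $\Tmf$ of \emph{topological modular forms}. One of the first
things to ask about a ring spectrum is which of its modules are invertible
under the tensor product. The equivalence classes of such modules form the
\emph{Picard group}, and for topological modular forms this group is known.

\begin{thmA}[Hopkins; Mathew--Stojanoska \cite{MS}]
The group $\pic(\TMF)$ is cyclic of order $576$, and $\Sigma\TMF$ is a
generator.
\end{thmA}

In the compactified case, suspensions no longer account for everything.

\begin{thmB}[Mathew--Stojanoska \cite{MS}]
We have $\pic(\Tmf)\cong\Z\oplus\Z/24$. The first summand is generated by
$\Sigma\Tmf$, and the second by a module whose base change to $\TMF$ is
$\Sigma^{24}\TMF$.
\end{thmB}

The proof in \cite{MS} runs a descent spectral sequence for the \emph{Picard
spectrum}. Its differentials have to be related to those of the ordinary
descent spectral sequence $\{E_r^{s,t}\}$ for $\pi_*\TMF$. This takes a
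comparison theorem in a stable range \cite[\S5]{MS}, and a formula for the
first differential outside that range, obtained from a universal cosimplicial
$\mathbf{E}_\infty$-ring \cite[\S6, Appendix C]{MS}.

The purpose of this paper is to prove both theorems without that machinery. We
look at one invertible module at a time. Its own descent spectral sequence is a
module over that of $\TMF$, and at $E_2$ it is free on a class $\iota$. If
$\iota$ survives to $E_r$, then
\begin{equation}\label{eq:intro}
 d_r\iota=x\iota \quad\text{for some } x\in E_r^{r,r-1},
 \qquad\text{and}\qquad d_rx=x^2,
\end{equation}
where the second equation just says that $d_rd_r\iota=0$. For $r=3$ that
equation forces $x=0$. For $r=5$ and $r=7$, every possible $x$ already occurs
for a power of the discriminant $\Delta$, and we cancel it by dividing $\iota$
by that power. For all other $r$ the group $E_r^{r,r-1}$ is zero. So some
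$\Delta^n\iota$ is a permanent cycle, and the module is a suspension of $\TMF$.
Theorem~B then follows from a Mayer--Vietoris argument, for which only $d_3$ is
needed near the cusp.

We take three things from the literature, each of which is also an input to
\cite{MS}: the affineness theorem of Mathew--Meier, the classical Picard groups
of $M$ and $\Mbar$, and part of the computation of $\pi_*\TMF$. The part in
question consists of the $E_2$-page and a short list of differentials, and is
stated in full in Section~\ref{sec:input}. No result of \cite{MS} is used.

The idea of studying an invertible object through the first differential on a
generator is not new. It is a standard tool for the Picard groups of chromatic
homotopy theory; see Hovey--Sadofsky \cite{HS}, Kamiya--Shimomura \cite{KS},
Goerss--Henn--Mahowald--Rezk \cite{GHMR}, and the descent filtration of
Beaudry--Bobkova--Goerss--Henn--Pham--Stojanoska \cite[\S3]{BBGHPS}. In
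particular, \cite{GHMR} identifies the smash products of exotic $K(2)$-local
spheres with $E_2^{hG_{24}}$ at the prime $3$ as suspensions by multiples of
$24$. Two further ideas come from \cite{MS}: the polynomial equation that rules
out $d_3$, and the construction of a torsion module by gluing. Our contribution
is to observe that \eqref{eq:intro} suffices for both integral theorems, the
prime $2$ included. Hopkins's proof of Theorem~A is unpublished, and we have
not been able to compare ours with it.

\subsection*{Conventions}
A class in $E_r^{s,t}$ has \emph{filtration} $s$ and \emph{stem} $t-s$, and
differentials run $d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}$. We write $E_r^s$
for the sum over all $t$. ``Even periodic'' is meant in the weak sense, so that
$\pi_{2w}\otop=\omega^{w}$ for a line bundle $\omega$ and the odd homotopy
sheaves vanish. As usual, $j=c_4^3/\Delta$.

\part{Generalities}

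\section{Picard groups}

In this section we pass from modules to sheaves, and show that the homotopy
sheaves of an invertible module are those of a suspension of the unit.

\subsection{Descent}
Let $X$ be a noetherian, separated Deligne--Mumford stack with an even periodic
sheaf $\otop$ of $\mathbf{E}_\infty$-rings refining $\OO_X$. We write
$\qcoh(X,\otop)$ for the limit of the $\infty$-categories
$\md(\otop(\spec R))$ over all \'etale maps $\spec R\to X$, and refer to its
objects simply as \emph{sheaves}. A map of sheaves is an equivalence if it is
an isomorphism on homotopy sheaves, and sheaves can be glued along open covers.

\begin{theorem}[{Mathew--Meier \cite[Theorems 4.1 and 7.2]{MM}}]
\label{thm:affine}
Taking global sections gives symmetric monoidal equivalences
$\qcoh(M,\otop)\simeq\md(\TMF)$ and $\qcoh(\Mbar,\otop)\simeq\md(\Tmf)$.
\end{theorem}

\begin{theorem}[Fulton--Olsson \cite{FO}]\label{thm:FO}
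The groups of ordinary line bundles are $\pic(M)\cong\Z/12$ and
$\pic(\Mbar)\cong\Z$. Both are generated by $\omega$.
\end{theorem}

Our task is therefore to classify invertible sheaves on $M$ and on $\Mbar$.
Base change from $\Tmf$ to $\TMF$ corresponds to restriction.

\subsection{Generators}
The local problem is solved by the residue field argument of
Hopkins--Mahowald--Sadofsky \cite{HMS} and Baker--Richter \cite{BR}. We include
a proof of the version we need.

\begin{lemma}\label{lem:local}
Let $A$ be an even periodic $\mathbf{E}_\infty$-ring such that $\pi_0A$ is a
regular noetherian local ring. Then every invertible $A$-module $L$ is
equivalent to $A$ or to $\Sigma A$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a regular system of parameters and let $F$ be the
residue field. Put $K=A/x_1\otimes\dots\otimes A/x_n$, with tensor products
over $A$, so that $\pi_*K=F[u^{\pm1}]$ with $|u|=2$. Multiplication by $x_i$ on
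$A/x_i$ factors through a map $\Sigma A\to A/x_i$, which is null because
$\pi_1(A/x_i)=0$. Hence the unit map $A/x_i\to A/x_i\otimes A/x_i$ has a
retraction, and so does $K\to K\otimes K$.

It follows that, for any $A$-module $N$, the homotopy of $K\otimes N$ is a
graded vector space over $F[u^{\pm1}]$, and every homotopy class extends to a
map from a suspension of $K$. A choice of basis exhibits $K\otimes N$ as a sum
of copies of $K$ and $\Sigma K$. The number of summands is multiplicative in
$N$, so it equals one for $N=L$. After suspending $L$, we may assume that
$K\otimes L\simeq K$.

An invertible module is perfect, so the modules $L_i=L/(x_1,\dots,x_i)$ have
finitely generated homotopy groups over $\pi_0A$. Since $\pi_1(L_{i-1})/x_i$
embeds in $\pi_1L_i$, Nakayama's lemma and descending induction show that no
$L_i$ has odd homotopy. Therefore $\pi_0L\to\pi_0L_n\cong F$ is onto. A lift of
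a nonzero element is a map $A\to L$ whose cofiber $C$ is perfect and satisfies
$K\otimes C=0$. Applying Nakayama's lemma $n$ more times gives $C=0$.
\end{proof}

\begin{definition}
A \emph{generator of degree $n$} of a sheaf $\LL$ on $X$ is a section
$\iota\in H^0(X,\pi_n\LL)$ such that multiplication by $\iota$ is an
isomorphism $\pi_*\otop\to\pi_{*+n}\LL$.
\end{definition}

\begin{proposition}\label{prop:gen}
Every invertible sheaf $\LL$ on $M$ or $\Mbar$ has a generator. Its degree is
determined by $\LL$ in the case of $\Mbar$, and is determined modulo $24$ in
the case of $M$.
\end{proposition}

\begin{proof}
Both stacks are connected and smooth over $\Z$. Apply Lemma~\ref{lem:local} at
each prime of each affine \'etale chart. This shows that the coherent sheaf
$\pi_0\LL\oplus\pi_1\LL$ is locally free of rank one. By connectedness, one
summand is a line bundle and the other is zero. Since
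$\pi_{n+2w}\LL\cong\pi_n\LL\otimes\omega^w$, the claims follow from
Theorem~\ref{thm:FO}.
\end{proof}

\section{The descent spectral sequence}

We now ask when a generator is realized by an equivalence. The answer is the
only tool we will need.

\subsection{The first differential on a generator}
A sheaf $\LL$ on $X$ has a conditionally convergent descent spectral sequence
\[ E_2^{s,t}(X;\LL)=H^s(X,\pi_t\LL)\Longrightarrow\pi_{t-s}\Gamma(X,\LL). \]
We write $E_r(X)$ for $E_r(X;\otop)$. This is a spectral sequence of rings, and
$E_r(X;\LL)$ is a spectral sequence of modules over it. In particular,
$d_r(yv)=d_r(y)v+(-1)^{|y|}y\,d_r(v)$, where $|y|$ is the stem of $y$. Note
that $E_r^{r,r-1}(X)=0$ for even $r$, since $\otop$ has no odd homotopy.

We say that a spectral sequence has a \emph{vanishing line} if, on some finite
page, it is zero in all sufficiently large filtrations. In that case it
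converges strongly \cite[Theorem 7.1]{Boardman}.

\begin{lemma}\label{lem:key}
Let $\iota$ be a generator of $\LL$ of degree $n$.
\begin{enumerate}
\item If $\iota$ survives to $E_r(X;\LL)$, then $d_r\iota=x\iota$ for a unique
$x\in E_r^{r,r-1}(X)$, and this class satisfies $d_rx=x^2$.
\item If $\iota$ survives to every page and $E_*(X)$ has a vanishing line, then
$\iota$ lifts to $\pi_n\Gamma(X,\LL)$. Any lift defines an equivalence
$\Sigma^n\otop\simeq\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\iota$ is an isomorphism $E_2(X)\to E_2(X;\LL)$. It commutes
with the differentials for as long as $\iota$ is a cycle. By induction, it is
an isomorphism on every page to which $\iota$ survives. This gives the class
$x$. As $x$ has stem $-1$, the Leibniz rule yields
\[ 0=d_r(d_r\iota)=d_r(x\iota)=(d_rx-x^2)\,\iota, \]
which proves (1). In case (2), the two spectral sequences are isomorphic, so
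that of $\LL$ converges strongly and $\iota$ lifts. A lift is a map
$\Sigma^n\otop\to\LL$ which is an isomorphism on homotopy sheaves.
\end{proof}

\begin{remark}
Part (1) takes over the roles of both computational tools of \cite{MS}. The
class $x$ lives on the $E_r$-page, so all shorter differentials into or out of
its position have already been accounted for. This replaces
\cite[Comparison Tool 5.2.4]{MS}. The equation $d_rx=x^2$ replaces
\cite[Theorem 6.1.1]{MS}. Those two results say more, because they also apply
to classes that do not come from an invertible module, but we will never meet
such classes.
\end{remark}

\subsection{A first example}
The following case is not used later, but it shows the argument in its simplest
form.

\begin{example}
Modules over $KO$ are sheaves on $X=BC_2$, where $\otop$ is $KU$ with complex
conjugation \cite{MM}. The only nontrivial line bundle is the sign
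representation $\omega$, so every invertible sheaf has a generator $\iota$. We
have $E_2(X)=\Z[u^{\pm2},h_1]/(2h_1)$ and $d_3(u^2)=h_1^3$, so that
$E_4^s(X)=0$ for $s\geq3$. The group $E_3^{3,2}(X)\cong\Z/2$ is generated by
$u^{-2}d_3(u^2)$. Hence one of $\iota$ and $u^2\iota$ is a $d_3$-cycle, and by
Lemma~\ref{lem:key} the sheaf is a suspension of the unit. By Bott periodicity,
$\pic(KO)\cong\Z/8$.
\end{example}

\part{Computations}

\section{The obstruction groups for $\TMF$}

In this section we determine the groups $E_r^{r,r-1}$ in which the class $x$ of
Lemma~\ref{lem:key} lies. Here and below, $E_r$ stands for $E_r(M)$.

\subsection{Recollections}\label{sec:input}
The following facts belong to the Hopkins--Mahowald computation of the homotopy
groups of topological modular forms, as written up by Bauer \cite{Bauer}. We
use the customary names for classes, except that we abbreviate $[a_1^2h_1]$
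to $a$.
\[
\begin{array}{l|ccc|cc|cccccc}
 & c_4 & c_6 & \Delta & \alpha & \beta & h_1 & h_2 & a & c & d & g\\ \hline
\text{stem} & 8 & 12 & 24 & 3 & 10 & 1 & 3 & 5 & 8 & 14 & 20\\
\text{filtration} & 0 & 0 & 0 & 1 & 2 & 1 & 1 & 1 & 2 & 2 & 4
\end{array}
\]
We also put $k=g/\Delta$, which has stem $-4$ and filtration $4$.

The first statement is pure algebra. It is obtained by inverting $\Delta$,
respectively $c_4$, in the cohomology of the Weierstrass Hopf algebroid.

\begin{theorem}[{\cite[\S\S3--5, 7]{Bauer}; see also \cite{Konter}}]
\label{thm:E2}
We have $E_2^0=\Z[c_4,c_6,\Delta^{\pm1}]/(c_4^3-c_6^2-1728\Delta)$, and in
particular $E_2^{0,0}=\Z[j]$. In positive filtration, $E_2$ is the sum of its
$2$-primary and $3$-primary torsion subgroups.
\begin{enumerate}
\item The $3$-primary part is an $\F_3$-vector space with basis
$y\beta^m\Delta^l$, where $y\in\{\alpha,\beta\}$, $m\geq0$ and $l\in\Z$.
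\item The $2$-primary part is the direct sum of the cyclic groups generated by
the classes $yk^m\Delta^l$, where $m\geq0$, $l\in\Z$, and $y$ is one of
\[
 k,\ \ h_2,\ \ h_2^2,\ \ h_2^3,\ \ c,\ \ d,\ \ h_1d,\ \ h_2d,\ \
 c_4^ih_1^n,\ \ c_4^iah_1^{n-1}\qquad(i\geq0,\ 1\leq n\leq4).
\]
These groups have order $8$ for $y=k$, order $4$ for $y=h_2$, and order $2$
otherwise. The relations $c_4k=h_1^4$ and $a^2=c_4h_1^2$ hold.
\item For the open substack $U=\Mbar[c_4^{-1}]$, we have
\[ E_2(U)=\Z[c_4^{\pm1},c_6,\Delta,h_1]/(c_4^3-c_6^2-1728\Delta,\ 2h_1). \]
\end{enumerate}
\end{theorem}

For the differentials, see \cite[\S\S6, 8]{Bauer} and \cite[\S3]{IKLRZ}.
Carrick--Davies--van Nigtevecht \cite{CDN} establish them directly in the
descent spectral sequence, with no assumption on connective $\mathit{tmf}$.

\begin{theorem}[\cite{Bauer, IKLRZ, CDN}]\label{thm:diff}
We have $d_3a=h_1^4$ and $d_3c_6=c_4h_1^3$, and $d_3$ vanishes on the other
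classes in the table. Moreover:
\begin{enumerate}
\item After localizing at $3$, the class $\beta$ is a permanent cycle, and
\[ d_5\Delta=\pm\alpha\beta^2\neq0,\qquad d_9(\alpha\Delta^2)=\pm\beta^5. \]
\item After localizing at $2$, the classes $g$ and $\Delta^8$ are permanent
cycles, $d_5\Delta=\pm h_2g$ has order $4$, and
\[
 d_7(\Delta^4)=h_1^3g\Delta^3\neq0,\qquad
 d_9(c\Delta^6)=h_1dg^2\Delta^4,\qquad
 d_{23}(h_1\Delta^5)=g^6.
\]
\end{enumerate}
\end{theorem}

Combining the two primes, we see that $\Delta$ survives to $E_5$ and that
$d_5\Delta$ has order $12$. Thus $\Delta^{12}$ survives to $E_7$, where it
supports a nonzero differential. Put
\[
 \theta_5=\Delta^{-1}d_5(\Delta)\in E_5^{5,4},\qquad
 \theta_7=\Delta^{-12}d_7(\Delta^{12})\in E_7^{7,6}.
\]
For all $n\in\Z$, the Leibniz rule gives
\begin{equation}\label{eq:Delta}
 d_5(\Delta^n)=n\theta_5\Delta^n,\qquad
 d_7(\Delta^{12n})=n\theta_7\Delta^{12n}.
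\end{equation}

\subsection{The $(-1)$-stem}
A standard periodicity argument disposes of large filtrations.

\begin{lemma}\label{lem:vanish}
We have $E_{24}^s=0$ for $s\geq25$.
\end{lemma}

\begin{proof}
It is enough to prove this after localizing at $2$ and at $3$. Let $\gamma$ be
$g$ or $\beta$ accordingly, and let $e$ be its filtration. Multiplication by
$\gamma$ commutes with all differentials. We claim that
$\gamma\colon E_r^s\to E_r^{s+e}$ is surjective for $s\geq1$ and injective for
$s\geq r$. For $r=2$ this follows from Theorem~\ref{thm:E2}. Assume it for $r$.

A $d_r$-cycle of filtration $s+e$, with $s\geq1$, has the form $\gamma v$. Then
$\gamma\,d_rv=0$ and $d_rv$ has filtration greater than $r$, so $d_rv=0$. This
proves surjectivity on $E_{r+1}$. Next, suppose that $v$ has filtration
$s\geq r+1$ and that $\gamma v=d_rw$. Then $w$ has filtration at least $e+1$,
so $w=\gamma w'$, and injectivity on $E_r$ gives $v=d_rw'$. This proves
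injectivity on $E_{r+1}$, and hence the claim.

For $s\geq25$, every class in $E_{24}^s$ is therefore a multiple of $g^6$,
respectively $\beta^5$. Both are zero in $E_{24}$ by Theorem~\ref{thm:diff}.
\end{proof}

\begin{proposition}\label{prop:column}
The groups $E_r^{r,r-1}$ have the following properties.
\begin{enumerate}
\item The only $x\in E_3^{3,2}$ with $d_3x=x^2$ is $x=0$.
\item $E_5^{5,4}\cong\Z/12$, generated by $\theta_5$.
\item $E_7^{7,6}\cong\Z/2$, generated by $\theta_7$.
\item $E_r^{r,r-1}=0$ for $r\neq3,5,7$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:vanish}, we need only consider filtrations $s\leq24$. We list
the additive generators of Theorem~\ref{thm:E2} that lie in stem $-1$. At the
prime $3$ they are the $\alpha\beta^m\Delta^l$ with $3+10m+24l=-1$, which forces
$m\equiv2\pmod{12}$. At the prime $2$, the stems of $k$ and $\Delta$ are
divisible by $4$, so the stem of $y$ must be $3$ modulo $4$. Thus $y$ is $h_2$,
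$h_1d$, $c_4^ih_1^3$ or $c_4^iah_1^2$. Solving $|y|-4m+24l=-1$ for $s\leq24$, we
are left with three classes
\[
 \alpha\beta^2\Delta^{-1}\ \ (s=5),\qquad h_2k\ \ (s=5),\qquad
 h_1dk^4\ \ (s=19),
\]
and two families, both in filtration $s=4m+3$:
\[
 c_4^ih_1^3k^m\Delta^l\ \ (m=2i+1+6l),\qquad
 c_4^iah_1^2k^m\Delta^l\ \ (m=2i+2+6l).
\]
The three classes and the first family are $d_3$-cycles. On the second family,
\[
 d_3(c_4^iah_1^2k^m\Delta^l)=c_4^ih_1^6k^m\Delta^l
 =c_4^{i+1}h_1^2k^{m+1}\Delta^l .
\]
These are distinct additive generators, so $d_3$ is injective on the span of
that family. In the first family $m$ is odd, hence positive, and if $i\geq1$
then
\[
 c_4^ih_1^3k^m\Delta^l=c_4^{i-1}h_1^7k^{m-1}\Delta^l
 =d_3(c_4^{i-1}ah_1^3k^{m-1}\Delta^l).
\]
The only member with $i=0$ and $s\leq24$ is $h_1^3k$, in filtration $7$.

So for $s\leq24$ the group $E_4^{s,s-1}$ vanishes unless $s$ is $5$, $7$ or
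$19$. It has order at most $12$ for $s=5$ and at most $2$ for $s=7$. Since
$\theta_5$ has order $12$ and $\theta_7\neq0$, this proves (2) and (3). For
$s=19$ it is generated by the $2$-torsion class $h_1dk^4$, and $2$-locally
\[ h_1dk^4=g^2\Delta^{-8}\cdot h_1dg^2\Delta^4
   =d_9(g^2\Delta^{-8}\cdot c\Delta^6). \]
Hence $E_{19}^{19,18}=0$, which proves (4).

Finally, $E_3^{3,2}=E_2^{3,2}$ is spanned by the members of the second family
with $m=0$. These are the classes $j^nz$ for $n\geq0$, where
$z=c_4^2ah_1^2\Delta^{-1}$. We have
\[ d_3z=c_4^2h_1^6\Delta^{-1},\qquad z^2=c_4^5h_1^6\Delta^{-2}=j\,d_3z. \]
Let $x=fz$ with $f\in\F_2[j]$. Then $x^2=d_3(jf^2z)$. As $d_3$ is injective on
$E_3^{3,2}$, the equation $d_3x=x^2$ says that $f=jf^2$. This is the equation
found in \cite[\S8.2]{MS}. Comparing degrees gives $f=0$, which proves (1).
\end{proof}

\section{Picard groups of topological modular forms}

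We are now in a position to prove the two theorems of the introduction.

\subsection{Calculation of $\pic(\TMF)$}

\begin{thmA}
The group $\pic(\TMF)$ is cyclic of order $576$, and $\Sigma\TMF$ is a
generator.
\end{thmA}

\begin{proof}
By Proposition~\ref{prop:column}(4) and Lemmas~\ref{lem:key}
and~\ref{lem:vanish}, a generator of a sheaf on $M$ lifts to an equivalence as
soon as it survives $d_3$, $d_5$ and $d_7$.

Let $\LL$ be an invertible sheaf on $M$. By Proposition~\ref{prop:gen} it has a
generator $\iota$, and every $\Delta^n\iota$ is again a generator. We apply
Lemma~\ref{lem:key}(1) three times, using Proposition~\ref{prop:column} and
\eqref{eq:Delta}.
\begin{itemize}
\item We have $d_3\iota=x\iota$ with $d_3x=x^2$. Hence $d_3\iota=0$.
\item We have $d_5\iota=n\theta_5\iota$ for some $n\in\Z$. Hence the generator
$\iota'=\Delta^{-n}\iota$ is a $d_5$-cycle.
\item We have $d_7\iota'=n'\theta_7\iota'$ for some $n'\in\Z$. Hence the
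generator $\Delta^{-12n'}\iota'$ is a $d_7$-cycle.
\end{itemize}
So $\LL$ is a suspension of $\otop$, and $\Sigma\TMF$ generates $\pic(\TMF)$.

It remains to find its order. An equivalence $\Sigma^n\otop\simeq\otop$ exists
exactly when $\otop$ has a generator of degree $n$ that survives $d_3$, $d_5$
and $d_7$. By Proposition~\ref{prop:gen} and the equality
$\Z[j]^\times=\{\pm1\}$, the generators of $\otop$ are the classes
$\pm\Delta^m$, of degree $24m$. By \eqref{eq:Delta}, such a class survives
$d_5$ exactly when $12\mid m$, and survives $d_7$ as well exactly when
$24\mid m$. The order is therefore $24\cdot24=576$.
\end{proof}

\subsection{Calculation of $\pic(\Tmf)$}
The stack $\Mbar$ is covered by the open substacks $M=\Mbar[\Delta^{-1}]$ and
$U=\Mbar[c_4^{-1}]$. Put $V=M\cap U$. Over $U$ and $V$, the descent spectral
sequence looks like that of $KO$.

\begin{lemma}\label{lem:cusp}
The restriction map $E_2(U)\to E_2(V)$ is injective. For $X=U$ or $V$, we have
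$E_4^s(X)=0$ for $s\geq3$, and the edge map
$\pi_0\Gamma(X,\otop)\to H^0(X,\OO_X)$ is injective.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:E2}(3), the ring $E_2^0(U)$ is a domain, and for $s>0$ the
group $E_2^s(U)$ has an $\F_2$-basis consisting of the classes
\[ c_4^i\Delta^lh_1^s\quad\text{and}\quad c_6c_4^i\Delta^lh_1^s
   \qquad(i\in\Z,\ l\geq0). \]
Passing to $V$ inverts $\Delta$, so restriction is injective. The formulas for
$d_3$ on $c_4$, $c_6$, $\Delta$ and $h_1$ hold on $M$, hence on $V$, and hence
on $U$. On both stacks, then, the classes of the first kind are $d_3$-cycles,
and
\[ d_3(c_6c_4^i\Delta^lh_1^s)=c_4^{i+1}\Delta^lh_1^{s+3}\qquad(s\geq0). \]
So $E_4^s(X)=0$ for $s\geq3$, and the spectral sequence converges strongly. A
class of filtration $s$ has stem congruent to $s$ modulo $4$, so there is
nothing in stem $0$ for $s=1,2$. The edge map is therefore injective.
\end{proof}

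The following is a variant of \cite[Construction 8.4.2]{MS}.

\begin{construction}\label{cons}
On $V$, the class $\Delta$ is a generator of $\otop$ and a $d_3$-cycle. By
Lemmas~\ref{lem:key} and~\ref{lem:cusp}, it lifts to an equivalence
$\Sigma^{24}\otop|_V\simeq\otop|_V$. Use this equivalence to glue
$\Sigma^{24}\otop|_M$ to $\otop|_U$, and call the resulting invertible sheaf
$\II$. If $\sigma$ is the canonical generator of $\Sigma^{24}\otop|_M$, the
gluing sends $\Delta^{-1}\sigma$ to $1$. These two sections therefore define a
generator of $\II$ of degree $0$.
\end{construction}

\begin{thmB}
We have $\pic(\Tmf)\cong\Z\oplus\Z/24$. The first summand is generated by
$\Sigma\Tmf$, and the second by a module whose base change to $\TMF$ is
$\Sigma^{24}\TMF$.
\end{thmB}

\begin{proof}
By Proposition~\ref{prop:gen}, the degree of a generator defines a map
$\pic(\Tmf)\to\Z$. It is a homomorphism because a tensor product of generators
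is a generator, and it sends $\Sigma\Tmf$ to $1$. Hence
$\pic(\Tmf)=\Z\oplus\kappa$, where $\kappa$ consists of the invertible sheaves
with a generator of degree $0$.

By Theorem~A and Proposition~\ref{prop:gen}, restriction to $M$ maps $\kappa$
into the subgroup of $\pic(\TMF)$ generated by $\Sigma^{24}\TMF$, which is
cyclic of order $24$. The sheaf $\II\in\kappa$ maps to $\Sigma^{24}\TMF$. So it
suffices to show that restriction is injective on $\kappa$.

Let $\LL\in\kappa$ have generator $\iota$, and suppose that $\LL|_M$ is
trivial. A trivialization is a class $s_M\in\pi_0\Gamma(M,\LL)$ whose image in
$H^0(M,\pi_0\LL)=\Z[j]\,\iota$ is a generator, hence is $\pm\iota$. Changing
its sign if necessary, we may assume that $s_M$ lifts $\iota|_M$.

In particular, $d_3(\iota|_V)=0$. By the first assertion of
Lemma~\ref{lem:cusp}, $d_3(\iota|_U)=0$ too. Lemmas~\ref{lem:key}
and~\ref{lem:cusp} now provide a lift $s_U\in\pi_0\Gamma(U,\LL)$ of $\iota|_U$.
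The restrictions of $s_M$ and $s_U$ to $V$ both lift $\iota|_V$. They are
equal, because $\LL|_V$ is trivial and the edge map for $V$ is injective. By
the Mayer--Vietoris sequence, $s_M$ and $s_U$ come from a class in
$\pi_0\Gamma(\Mbar,\LL)$. The corresponding map $\otop\to\LL$ is an equivalence
over $M$ and over $U$, so $\LL$ is trivial.
\end{proof}

\end{document}
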